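\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,dsfont,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Opw}{\mathrm{Op}^{\mathrm{W}}_\hbar}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
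\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[An elementary reduction to the boundary]{An elementary reduction to the boundary for the Robin magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fahs, Le Treust, Raymond and V\~u Ng\d{o}c have shown that, between two Landau levels, the spectrum of the semiclassical magnetic Robin Laplacian on a smooth planar domain is given modulo $\OO(h^2)$ by a diagonal operator on the boundary. This article gives a short proof of their theorem, with multiplicities and uniformly in the Robin parameter up to the Dirichlet case. It rests on an explicit Fourier series and on one Hilbert space inequality of Davis--Kahan type. No symbolic calculus, Grushin problem, exponential localization or a priori eigenvalue count is needed.
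\end{abstract}

\maketitle

\section{Motivations and results}

\subsection{About the edge spectrum}
Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain, and let $\mathbf{A}\in\mathscr{C}^\infty(\overline\Omega,\R^2)$ satisfy $\partial_1A_2-\partial_2A_1=1$. For $h>0$ and $\gamma\in\R$, we study the self-adjoint operator $\mathscr{L}_h$ defined by the form
\[
H^1(\Omega)\ni\psi\longmapsto\int_\Omega|(-ih\nabla-\mathbf{A})\psi|^2\,\dd x+\gamma h^{\frac32}\int_{\partial\Omega}|\psi|^2\,\dd s\,.
\]
We also allow $\gamma=+\infty$. In that case all the forms in this article are restricted to functions vanishing on the boundary, and their boundary terms are omitted. We fix $\gamma_0>0$ and always take $\gamma\in[-\gamma_0,+\infty]$.

On the whole plane, the spectrum would be the set $h\Lambda$ of Landau levels, where $\Lambda=\{1,3,5,\dots\}$. The boundary creates eigenvalues in the gaps. The influence of the curvature on the lowest ones was found by Bernoff and Sternberg \cite{BS98} and established by Helffer and Morame \cite{HM01} and Fournais and Helffer \cite{FH06} for $\gamma=0$. Kachmar \cite{K06} treated the Robin ground state. For the Dirichlet condition, Giunti and Vel\'azquez \cite{GV21} obtained two-term asymptotics in the higher gaps. The main theorem of Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV24} covers every gap and every $\gamma$: it reduces the problem, modulo $\OO(h^2)$, to finitely many scalar operators on $\partial\Omega$.

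The proof in \cite{FLRV24} starts from a rough Weyl bound, Combes--Thomas estimates and a microlocalization of the eigenfunctions. It then solves a Grushin problem in a calculus of operator-valued symbols, as in \cite{BHR22,FHKR23}, and finally diagonalizes the resulting matrix operator. Another reduction scheme for magnetic operators, based on superadiabatic projectors, has since been developed by Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite{BFRV25}; see also \cite{B25}. It too is set in the operator-valued calculus. Our purpose is to show that the theorem of \cite{FLRV24} can be proved without these tools.

\subsection{The dispersion curves}\label{sec.dG}
For $\sigma\in\R$, the de Gennes operator $H[\sigma]=-\partial_\tau^2+(\tau-\sigma)^2$ on $L^2(\R_+)$ is defined by the form
\[
\mathfrak{h}_\sigma(v)=\|\partial_\tau v\|^2+\|(\tau-\sigma)v\|^2+\gamma|v(0)|^2\,.
\]
Its boundary condition is $\partial_\tau v(0)=\gamma v(0)$, or $v(0)=0$ if $\gamma=+\infty$. We leave $\gamma$ out of the notation. The resolvent is compact, the eigenvalues $\mu_1(\sigma)<\mu_2(\sigma)<\cdots$ are simple, and the domain does not depend on $\sigma$. By analytic perturbation theory \cite[Chapter VII]{Kato}, the $\mu_k$ are analytic, and there are real normalized eigenfunctions $u_k(\sigma)$ depending analytically on $\sigma$ in the graph norm. We set
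\begin{equation}\label{eq.Ck}
T[\sigma]=\partial_\tau+\tau^2(\sigma-\tau)+2\tau(\sigma-\tau)^2\,,\qquad C_k(\sigma)=-\langle T[\sigma]u_k(\sigma),u_k(\sigma)\rangle\,.
\end{equation}

Let $I=[a,b]$ be an interval disjoint from $\Lambda$, where $a=-\infty$ is allowed. For any interval $J$ and $d>0$, we write $J^d=\{x\in\R:\dist(x,J)\leq d\}$. We fix $\delta\in(0,1]$, an integer $N\geq0$, and a smooth non-decreasing function $\Xi_0:\R\to\R$ which is bounded together with all its derivatives.

\begin{assumption}\label{ass}
The interval $I^{3\delta}$ does not meet $\Lambda$. Whenever $\mu_k(\sigma)\in I^{3\delta}$, we have $k\leq N$ and $\Xi_0$ is the identity near $\sigma$.
\end{assumption}

This puts no restriction on $I$ or $\gamma$. Indeed, by Lemma \ref{lem.compact}, the pairs $(k,\sigma)$ in question lie in a bounded set independent of $\gamma$. A single choice of $(\delta,N,\Xi_0)$ therefore works for all $\gamma\in[-\gamma_0,+\infty]$.

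For fixed $\gamma$, these pairs form a compact set, which decreases to $\{(k,\sigma):\mu_k(\sigma)\in I\}$ as $\delta\to0$. So, for small $\delta$, the assumption holds with the choice made in \cite{FLRV24}: $\Xi_0$ is any truncation equal to the identity near $\bigcup_k\mu_k^{-1}(I)$, and $N$ is the number of curves $\mu_k$ that meet $I$. (These are the first $N$ curves, since the curves are ordered and tend to $+\infty$ as $\sigma\to-\infty$.)

\subsection{Results}
\subsubsection{The effective operator}
Let $2L=|\partial\Omega|$ and $\T_{2L}=\R/2L\Z$. Let $\Gamma$ be a counterclockwise parametrization of $\partial\Omega$ by arc length, $\mathbf{n}$ the outward unit normal, and $\kappa$ the curvature, so that $\Gamma''=-\kappa\mathbf{n}$. We put
\[
\hbar=h^{\frac12}\,,\qquad\theta(h)=\frac{|\Omega|}{|\partial\Omega|h}\,,\qquad\HH=e^{i\theta(h)\cdot}L^2(\T_{2L})\,.
\]
The Weyl quantization of a symbol $m(s,\sigma)$ that is $2L$-periodic in $s$ acts on $\HH$ by
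\begin{equation}\label{eq.Weyl}
(\Opw m)f(s)=\frac1{2\pi\hbar}\int_{\R^2}e^{i(s-s')\sigma/\hbar}\,m\Big(\frac{s+s'}2,\sigma\Big)f(s')\,\dd s'\dd\sigma\,.
\end{equation}
The functions $\mathring\mu_k=\mu_k\circ\Xi_0$ and $\mathring C_k=C_k\circ\Xi_0$ are real, and bounded with all their derivatives (Lemma \ref{lem.weighted}). The effective operator is the bounded self-adjoint operator on $\HH^N$ given by
\[
\MM_h=\mathrm{diag}(m_1^{\mathrm{W}},\dots,m_N^{\mathrm{W}})\,,\qquad m_k^{\mathrm{W}}=\Opw\big(\mathring\mu_k(\sigma)-\hbar\kappa(s)\mathring C_k(\sigma)\big)\,.
\]

\subsubsection{Main theorem}
We prove the main result of \cite{FLRV24} (Theorem 1.7 in the arXiv version) in the following form.

\begin{theorem}\label{thm.main}
There exist $C,h_0>0$ such that the following holds for all $h\in(0,h_0)$ and all $\gamma\in[-\gamma_0,+\infty]$ satisfying Assumption \ref{ass}. The spectral projections of $\mathscr{L}_h$ and $h\MM_h$ on $hI^\delta$ have finite rank. For every interval $J\subset hI^\delta$, the interval $K=J^{Ch^2}$ satisfies
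\[
\rank\one_J(\mathscr{L}_h)\leq\rank\one_K(h\MM_h)\,,\qquad\rank\one_J(h\MM_h)\leq\rank\one_K(\mathscr{L}_h)\,.
\]
In the terminology of \cite{FLRV24}, the spectra of $\mathscr{L}_h$ and $h\MM_h$ thus coincide in $[ha,hb]$ modulo $\OO(h^2)$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[\rm (i)]
\item The window may contain critical values of the $\mu_k$.
\item The proof uses $m_k^{\mathrm{W}}$ only through its self-adjointness and \eqref{eq.mk}. It therefore applies to any self-adjoint operators with principal symbols $\mathring\mu_k$ and subprincipal symbols $-\kappa\mathring C_k$.
\item Since $J$ is arbitrary, windows $[a(h),b(h)]$ moving inside $I$ are covered. Here $N$ and $\Xi_0$ are attached to the fixed interval $I$. In general $N$ cannot be attached to the moving window: for $\gamma=0$ and $b(h)=\min\mu_1-h^{3/4}$, no curve meets $(-\infty,b(h)]$, although $\mathscr{L}_h$ has an eigenvalue below $hb(h)$ by \cite{HM01}.
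\end{enumerate}
\end{remark}

\subsection{Strategy and organization of the article}
After a complex conjugation, $h^{-1}\mathscr{L}_h$ becomes an operator $P$. We write down a map $U:\HH^N\to L^2(\Omega)$ such that
\[
PU-U\MM_h=\OO(\hbar^2)
\]
in operator norm. The adjoint of this relation goes from $P$ to $\MM_h$ with the same accuracy. As a result, no precise information on the eigenfunctions of $P$ is needed. It is enough to know that $U$ and $U^*$ are bounded from below on the spectral subspaces of the window, and this is a leading order statement.

Section \ref{sec.2} contains the inequality that gives both these lower bounds and the comparison of ranks. Section \ref{sec.3} introduces the coordinates. We construct $U$ in Section \ref{sec.4} and conclude in Section \ref{sec.5}. The facts about $H[\sigma]$ that we use are proved in Appendix \ref{sec.app}.

The ingredients have known origins. Lemma \ref{lem.DK} is a weak form of the $\sin\Theta$ theorem of Davis and Kahan \cite{DK70}, with essentially their proof. The map $U$ is the classical two-term Ansatz of \cite{BS98,HM01,FH06}, written for all frequencies and all bands at once. It can also be seen as a first order version of the intertwiners of adiabatic theory \cite{PST03,BFRV25}. Comparing forms on different spaces through cutoffs, as in Section \ref{sec.5}, is in the spirit of Post \cite{Post12}, and the Landau gap is already used for localization in \cite{GV21,FLRV24}. Our contribution is the way these ideas are combined. No result of \cite{FLRV24} is used. We do not recover the exponential decay of the eigenfunctions, which is a separate result of that paper.

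Below, $C$ and the constants in $\OO(\cdot)$ depend only on $\Omega,\gamma_0,I,\delta,N,\Xi_0$, and $\hbar$ is small in terms of the same data. For operators, $\OO(\cdot)$ refers to the operator norm.

\section{A comparison lemma}\label{sec.2}

\begin{lemma}\label{lem.DK}
Let $A$ and $B$ be self-adjoint operators on Hilbert spaces $\mathcal{H}_A$ and $\mathcal{H}_B$. Let $J\subset[-M,M]$ be an interval, $E=\Ran\one_J(B)$, and $X:E\to\mathcal{H}_A$ a bounded operator. Assume that, for some $\varepsilon>0$,
\begin{equation}\label{eq.weak}
|\langle Ag,Xf\rangle-\langle g,XBf\rangle|\leq\varepsilon(\|g\|+\|Ag\|)\|f\|\,,\qquad g\in\Dom A\,,\ f\in E\,.
\end{equation}
\begin{enumerate}[\rm (i)]
\item For all $d\in(0,1]$, we have $\|\one_{\R\setminus J^d}(A)X\|\leq(M+2)\varepsilon/d$.
\item If $\|Xf\|\geq\frac12\|f\|$ on $E$ and $d:=3(M+2)\varepsilon\leq1$, then
\[
\rank\one_J(B)\leq\rank\one_{J^d}(A)\,.
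\]
\end{enumerate}
\end{lemma}

Note that \eqref{eq.weak} holds if $XE\subset\Dom A$ and $\|AX-XB\|\leq\varepsilon$ on $E$.

\begin{proof}
Let $c$ be the midpoint of $J$ and $r$ its half-length, so that $|c|+r\leq M$. Put $Q=\one_{\R\setminus J^d}(A)$ and $Y=QX$. Take unit vectors $y\in\mathcal{H}_A$ and $f\in E$, and define $g=(A-c)^{-1}Qy$ by the functional calculus. Then $Qg=g$ and
\[
\|g\|\leq\frac1{r+d}\,,\qquad\|g\|+\|Ag\|\leq1+\frac{1+|c|}{r+d}\leq\frac{M+2}{r+d}\,.
\]
The vector $(B-c)f$ lies in $E$ and has norm at most $r$. Hence \eqref{eq.weak} gives
\begin{align*}
|\langle y,Yf\rangle|=|\langle(A-c)g,Xf\rangle|&\leq|\langle g,Y(B-c)f\rangle|+\frac{(M+2)\varepsilon}{r+d}\\
&\leq\frac{r\|Y\|+(M+2)\varepsilon}{r+d}\,.
\end{align*}
Taking the supremum over $y$ and $f$, we get $d\|Y\|\leq(M+2)\varepsilon$, which is (i). In case (ii) we have $\|Y\|\leq\frac13$, so $\one_{J^d}(A)X=X-Y$ is injective on $E$.
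\end{proof}

\section{The operator near the boundary}\label{sec.3}

\subsection{Tubular coordinates}
By gauge invariance, we may take $\mathbf{A}=\frac12(-x_2,x_1)$. Complex conjugation preserves eigenvalues and multiplicities, and turns $h^{-1}\mathscr{L}_h$ into the operator $P$ with form
\[
q(\psi)=\|\nabla_\hbar\psi\|^2_\Omega+\gamma\hbar\int_{\partial\Omega}|\psi|^2\,\dd s\,,\qquad\nabla_\hbar=-i\hbar\nabla+\hbar^{-1}\mathbf{A}\,.
\]
Here $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$. The operator $P$ has compact resolvent.

We use the standard coordinates $\Phi(s,t)=\Gamma(s)-t\mathbf{n}(s)$ on a collar $0\leq t<t_0$, thin enough that the Jacobian $j=1-t\kappa(s)$ lies in $[\frac12,2]$. On the strip $\R\times[0,t_0)$, the one-forms $\Phi^*(\mathbf{A}\cdot\dd x)$ and $(\frac12\kappa t^2-t)\dd s$ both have differential $j\,\dd s\wedge\dd t$. Their difference is therefore an exact form $\dd\phi$, and $\phi(s+2L,t)-\phi(s,t)=|\Omega|$ by Stokes' formula. We set $t=\hbar\tau$ and \emph{identify} a function $\psi$ on the collar with
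\[
(s,\tau)\longmapsto\hbar^{\frac12}e^{i\phi(s,\hbar\tau)/h}\,\psi(\Phi(s,\hbar\tau))\,.
\]
This function is multiplied by $e^{2iL\theta(h)}$ under $s\mapsto s+2L$. After extension by zero, it belongs to $\KK=\HH\otimes L^2(\R_+)$, whose norm $\|\cdot\|$ is taken with respect to $\dd s\,\dd\tau$ on $(0,2L)\times\R_+$. Let
\[
D=-i\hbar\partial_s\,,\qquad p=D-\tau+\tfrac12\hbar\kappa\tau^2\,,\qquad j=1-\hbar\kappa\tau\,.
\]
The tangential and normal components of $\nabla_\hbar$ become $j^{-1}p$ and $-i\partial_\tau$. Thus, if $\varphi$ is supported in the collar,
\begin{equation}\label{eq.q}
\begin{split}
\langle\varphi,\psi\rangle_\Omega&=\iint\varphi\overline\psi\,j\,\dd s\,\dd\tau\,,\\
q(\varphi,\psi)&=\iint\big(j^{-1}p\varphi\,\overline{p\psi}+j\,\partial_\tau\varphi\,\overline{\partial_\tau\psi}\big)\,\dd s\,\dd\tau+\gamma\int_{\tau=0}\varphi\overline\psi\,\dd s\,.
\end{split}
\end{equation}
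In particular, $\|\varphi\|_\Omega$ and $\|\varphi\|$ differ by a factor of at most $\sqrt2$. In the collar, $P$ acts as $(j^{-1}p)^2-j^{-1}\partial_\tau j\partial_\tau$, with the same boundary condition as $H[\sigma]$.

The trace inequality $|v(0)|^2\leq\int_0^1(\varepsilon|\partial_\tau v|^2+C_\varepsilon|v|^2)\dd\tau$ and the bound $\gamma\geq-\gamma_0$ give $q(\psi)\geq\frac12\|\nabla_\hbar\psi\|_\Omega^2-C\|\psi\|_\Omega^2$. Hence $P\geq-C$ and
\begin{equation}\label{eq.energyP}
\|\nabla_\hbar\psi\|_\Omega\leq C(\|\psi\|_\Omega+\|P\psi\|_\Omega)\,,\qquad\psi\in\Dom P\,.
\end{equation}

\subsection{The flat model}
The functions
\[
e_\sigma(s)=(2L)^{-\frac12}e^{i\sigma s/\hbar}\,,\qquad\sigma\in\Sigma:=\hbar\big(\theta(h)+\tfrac\pi L\Z\big)\,,
\]
form an orthonormal basis of $\HH$, and $De_\sigma=\sigma e_\sigma$. On $\KK$, we consider the self-adjoint operator
\[
H=\bigoplus_{\sigma\in\Sigma}H[\sigma]=-\partial_\tau^2+(D-\tau)^2\,.
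\]
It has the orthonormal eigenbasis $e_\sigma\otimes u_k(\sigma)$, with eigenvalues $\mu_k(\sigma)$. Its form $\mathfrak{h}$ is obtained from \eqref{eq.q} by replacing $j$ by $1$ and $p$ by $D-\tau$. Summing \eqref{eq.coercive} over $\Sigma$, we get
\begin{equation}\label{eq.energyH}
\|\partial_\tau g\|+\|(D-\tau)g\|\leq C(\|g\|+\|Hg\|)\,,\qquad g\in\Dom H\,.
\end{equation}

Fix $\zeta_0\in\mathscr{C}_0^\infty([0,t_0),[0,1])$ equal to $1$ near $0$. Let $\zeta=\zeta_0(\hbar\tau)$ and $\langle\tau\rangle=(1+\tau^2)^{1/2}$.

\begin{lemma}\label{lem.expansion}
As differential operators,
\[
P\zeta=\zeta\,(H+\hbar\kappa T[D])+\hbar^2R\,,\qquad R=r_0+r_1D+r_2D^2+r_3\partial_\tau\,,
\]
where the functions $r_i$ are supported in the collar and satisfy $|r_i|\leq C\langle\tau\rangle^4$.
\end{lemma}

\begin{proof}
We have the exact formulas
\begin{align*}
P&=j^{-2}p^2-i\hbar^2\kappa'\tau j^{-3}p-\partial_\tau^2+\hbar\kappa j^{-1}\partial_\tau\,,\\
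p^2&=(D-\tau)^2+\hbar\kappa\tau^2(D-\tau)+\hbar^2\big(\tfrac14\kappa^2\tau^4-\tfrac i2\kappa'\tau^2\big)\,.
\end{align*}
We insert $j^{-1}=1+\OO(\hbar\tau)$ and $j^{-2}=1+2\hbar\kappa\tau+\OO(\hbar^2\tau^2)$, and use $\hbar\tau<t_0$. This gives the claim for $\zeta P$. The commutator $[P,\zeta]$ can be included in $\hbar^2R$, since $\zeta_0'(0)=0$ implies $|\partial_\tau\zeta|\leq C\hbar^2\tau$, and $|\partial_\tau^2\zeta|\leq C\hbar^2$.
\end{proof}

\subsection{Fourier multipliers}
Let $w$ be a bounded function on $\R$, scalar or with values in $L^2(\R_+)$. We define $w(D)$, from $\HH$ to $\HH$ or to $\KK$, by $w(D)e_\sigma=e_\sigma\otimes w(\sigma)$. Parseval's formula gives
\begin{equation}\label{eq.Parseval}
\|w(D)\|\leq\sup_\sigma\|w(\sigma)\|\,.
\end{equation}
Write $\kappa=\sum_\omega\kappa_\omega e^{i\omega s}$, where $\omega\in\frac\pi L\Z$ and $\sum|\omega\kappa_\omega|<\infty$. By testing on $e_\sigma$, we find
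\[
w(D)\kappa=\sum_\omega\kappa_\omega e^{i\omega s}w(D+\hbar\omega)\,,\qquad\Opw(\kappa w)=\sum_\omega\kappa_\omega e^{i\omega s}w\big(D+\tfrac12\hbar\omega\big)\,,
\]
where the second formula, for scalar $w$, comes from \eqref{eq.Weyl}. If $w$ is uniformly Lipschitz, \eqref{eq.Parseval} then shows that
\begin{equation}\label{eq.commute}
w(D)\kappa=\kappa w(D)+\OO(\hbar)\,,\qquad\Opw(\kappa w)=\kappa w(D)+\OO(\hbar)\,.
\end{equation}
By Lemma \ref{lem.weighted}, this applies to $\mathring C_k$, so that
\begin{equation}\label{eq.mk}
m_k^{\mathrm{W}}=\mathring\mu_k(D)-\hbar\kappa\mathring C_k(D)+\OO(\hbar^2)\,.
\end{equation}
In particular $\MM_h=\OO(1)$. Since also $P\geq-C$, the value $a=-\infty$ can be replaced by a fixed number lying below both spectra. \emph{From now on, $I$ is bounded.}

\section{An intertwining operator}\label{sec.4}

Let $\chi\in\mathscr{C}_0^\infty(\R,[0,1])$ be equal to $1$ on $I^{2\delta}$ and supported in $I^{3\delta}$. For $k\leq N$, we set
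\[
w_k(\sigma)=\chi(\mu_k(\sigma))\,u_k(\sigma)\,.
\]
By \eqref{eq.Ck}, the function $(T[\sigma]+C_k(\sigma))w_k(\sigma)$ is orthogonal to $u_k(\sigma)$. So there is a unique $v_k(\sigma)\in\Dom H[\sigma]$, orthogonal to $u_k(\sigma)$, such that
\begin{equation}\label{eq.corrector}
(H[\sigma]-\mu_k(\sigma))\,v_k(\sigma)=-(T[\sigma]+C_k(\sigma))\,w_k(\sigma)\,.
\end{equation}
For $f=(f_1,\dots,f_N)\in\HH^N$, we define
\[
Uf=\zeta\sum_{k=1}^NV_kf_k\in L^2(\Omega)\,,\qquad V_k=w_k(D)+\hbar\kappa\,v_k(D)\,.
\]

\begin{proposition}\label{prop.intertwine}
The bounded operator $U$ maps $\HH^N$ into $\Dom P$, and
\[
\|PU-U\MM_h\|\leq C\hbar^2\,.
\]
\end{proposition}

\begin{proof}
The functions $w_k(\sigma)$ and $v_k(\sigma)$ vanish unless $\mu_k(\sigma)\in I^{3\delta}$. In that case $\Xi_0(\sigma)=\sigma$, so that
\begin{equation}\label{eq.support}
|\sigma|\leq\sup|\Xi_0|\,,\qquad\mathring\mu_k(\sigma)=\mu_k(\sigma)\,,\qquad\mathring C_k(\sigma)=C_k(\sigma)\,.
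\end{equation}
Thus $Uf$ is a finite sum of smooth functions that satisfy the boundary condition, and it belongs to $\Dom P$.

By Lemma \ref{lem.weighted}, the map $w_k:\R\to L^2(\R_+)$ is uniformly Lipschitz. The same lemma, applied to $u_k$ and then to \eqref{eq.corrector}, bounds $w_k(\sigma)$, $v_k(\sigma)$ and their $\tau$-derivatives in $L^2(\R_+)$ with any polynomial weight. With \eqref{eq.Parseval} and \eqref{eq.support}, we obtain
\begin{equation}\label{eq.bounded}
\langle\tau\rangle^\ell\partial_\tau^\alpha D^\beta w_k(D)=\OO(1)\,,\qquad\langle\tau\rangle^\ell\partial_\tau^\alpha D^\beta v_k(D)=\OO(1)
\end{equation}
for $\ell\leq4$, $\alpha\leq1$ and $\beta\leq2$. Hence $V_k$, $RV_k$ and $T[D]\kappa v_k(D)$ are $\OO(1)$. Since $[H,\kappa]=-2i\hbar\kappa'(D-\tau)-\hbar^2\kappa''$, we also have $[H,\kappa]v_k(D)=\OO(\hbar)$. Using \eqref{eq.corrector}, we deduce that
\begin{align*}
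(H+\hbar\kappa T[D])V_k&=Hw_k(D)+\hbar\kappa\big(Hv_k(D)+T[D]w_k(D)\big)+\OO(\hbar^2)\\
&=(\mu_kw_k)(D)+\hbar\kappa\,(\mu_kv_k-C_kw_k)(D)+\OO(\hbar^2)\,.
\end{align*}
On the other hand, \eqref{eq.mk} and \eqref{eq.commute} give
\begin{align*}
V_km_k^{\mathrm{W}}&=(\mathring\mu_kw_k)(D)+\hbar\kappa\,(\mathring\mu_kv_k)(D)-\hbar\,w_k(D)\kappa\,\mathring C_k(D)+\OO(\hbar^2)\\
&=(\mathring\mu_kw_k)(D)+\hbar\kappa\,(\mathring\mu_kv_k-\mathring C_kw_k)(D)+\OO(\hbar^2)\,.
\end{align*}
By \eqref{eq.support}, the two results agree up to $\OO(\hbar^2)$. We multiply by $\zeta$, sum over $k$, and apply Lemma \ref{lem.expansion}.
\end{proof}

\section{Lower bounds and spectral consequences}\label{sec.5}

Let $U^*:L^2(\Omega)\to\HH^N$ be the adjoint of $U$. It remains to show that neither $U$ nor $U^*$ loses a state in the window.

\begin{proposition}\label{prop.lower}
For $\hbar$ small enough,
\begin{align}
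\|Uf\|_\Omega&\geq\tfrac12\|f\|&&\text{for all }f\in\Ran\one_{I^\delta}(\MM_h)\,,\label{eq.lowerU}\\
\|U^*\psi\|&\geq\tfrac12\|\psi\|_\Omega&&\text{for all }\psi\in\Ran\one_{I^\delta}(P)\,.\label{eq.lowerU*}
\end{align}
\end{proposition}

In the proof, Lemma \ref{lem.DK}\,(i) is always used with $J=I^\delta$ and $d=\delta$.

\subsection{Preliminaries}
Let $Wf=\sum_kw_k(D)f_k\in\KK$. By \eqref{eq.bounded} and the inequality $|1-\zeta|\leq C\hbar\tau$,
\begin{equation}\label{eq.UW}
\|Uf-Wf\|\leq C\hbar\|f\|\,.
\end{equation}
Let $e_{k,\sigma}\in\HH^N$ have $k$-th component $e_\sigma$ and all other components zero, and set
\[
F=\mathrm{span}\{e_{k,\sigma}:\sigma\in\Sigma\,,\ \mu_k(\sigma)\in I^{2\delta}\}\,.
\]
All such pairs $(k,\sigma)$ have $k\leq N$, and $We_{k,\sigma}=e_\sigma\otimes u_k(\sigma)$ for them. Therefore
\begin{equation}\label{eq.iso}
W\text{ maps }F\text{ isometrically onto }\Ran\one_{I^{2\delta}}(H)\,.
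\end{equation}

\subsection{Proof of \texorpdfstring{\eqref{eq.lowerU}}{the first bound}}
Let $\MM^0=\mathrm{diag}(\mathring\mu_k(D))$. We claim that $\Ran\one_{I^{2\delta}}(\MM^0)=F$. If $\mu_k(\sigma)\in I^{2\delta}$, then $\Xi_0(\sigma)=\sigma$ by Assumption \ref{ass}. If $\mathring\mu_k(\sigma)\in I^{2\delta}$, then $\Xi_0$ is the identity near $\Xi_0(\sigma)$, and monotonicity again forces $\Xi_0(\sigma)=\sigma$. This proves the claim.

Since $\MM_h-\MM^0=\OO(\hbar)$, Lemma \ref{lem.DK}\,(i) applies with $A=\MM^0$, $B=\MM_h$, $X$ the inclusion and $\varepsilon=C\hbar$. It shows that any unit vector $f\in\Ran\one_{I^\delta}(\MM_h)$ is at distance $\OO(\hbar)$ from $F$. By \eqref{eq.UW} and \eqref{eq.iso},
\[
\sqrt2\,\|Uf\|_\Omega\geq\|Uf\|\geq1-C\hbar\,,
\]
which gives \eqref{eq.lowerU}.

\subsection{Proof of \texorpdfstring{\eqref{eq.lowerU*}}{the second bound}}
Let $\psi\in\Ran\one_{I^\delta}(P)$ with $\|\psi\|_\Omega=1$. Then $\|P\psi\|_\Omega\leq C$, and $\|\nabla_\hbar\psi\|_\Omega\leq C$ by \eqref{eq.energyP}. We split $\psi$ with the cutoff $\eta=\zeta_0(\hbar^{1/3}\tau)$. On its support,
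\begin{equation}\label{eq.small}
j-1=\OO(\hbar^{\frac23})\,,\qquad p-(D-\tau)=\tfrac12\hbar\kappa\tau^2=\OO(\hbar^{\frac13})\,,\qquad\partial_\tau\eta=\OO(\hbar^{\frac13})\,.
\end{equation}

\subsubsection*{The interior part}
Let $A=\nabla_\hbar^2$ be the Landau Hamiltonian on $L^2(\R^2)$, whose spectrum is $\Lambda$. Let $X\psi=(1-\eta)\psi$, extended by zero. By interior elliptic regularity $X\psi\in\Dom A$, and
\[
(AX-XP)\psi=2i\hbar\nabla\eta\cdot\nabla_\hbar\psi+\hbar^2(\Delta\eta)\psi=\OO(\hbar^{\frac13})\quad\text{in }L^2(\R^2)\,,
\]
because $\eta=\zeta_0(\hbar^{-2/3}t)$. Since $A$ has no spectrum in $I^{2\delta}$, Lemma \ref{lem.DK}\,(i) with $B=P$ gives
\begin{equation}\label{eq.bulk}
\|(1-\eta)\psi\|_\Omega\leq C\hbar^{\frac13}\,.
\end{equation}

\subsubsection*{The boundary part}
We now take $A=H$, $B=P$ and $X\psi=\eta\psi\in\KK$. Let $g\in\Dom H$. Then $\eta\psi$ is in the form domain of $H$, and $\eta g$ is in that of $P$. The terms containing $\gamma$ in $\mathfrak{h}(g,\eta\psi)$ and $q(\eta g,\psi)$ are equal, so \eqref{eq.q} yields
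\begin{align*}
\langle Hg,\eta\psi\rangle-\langle\eta g,P\psi\rangle_\Omega&=\mathfrak{h}(g,\eta\psi)-q(\eta g,\psi)\\
&=\iint\eta\,\Big((D-\tau)g\,\overline{(D-\tau)\psi}-j^{-1}pg\,\overline{p\psi}\Big)\,\dd s\,\dd\tau\\
&\quad+\iint\eta\,(1-j)\,\partial_\tau g\,\overline{\partial_\tau\psi}\,\dd s\,\dd\tau\\
&\quad+\iint(\partial_\tau\eta)\big(\partial_\tau g\,\overline\psi-j\,g\,\overline{\partial_\tau\psi}\big)\,\dd s\,\dd\tau\,.
\end{align*}
The functions $\psi$, $p\psi$ and $\partial_\tau\psi$ are $\OO(1)$ in $L^2$ of the collar. By \eqref{eq.small} and \eqref{eq.energyH}, each integral is thus $\OO(\hbar^{1/3})(\|g\|+\|Hg\|)$. Moreover,
\[
\langle\eta g,P\psi\rangle_\Omega-\langle g,\eta P\psi\rangle=\langle g,(j-1)\eta P\psi\rangle=\OO(\hbar^{\frac23})\|g\|\,.
\]
So \eqref{eq.weak} holds with $\varepsilon=C\hbar^{1/3}$, and Lemma \ref{lem.DK}\,(i) gives
\begin{equation}\label{eq.edge}
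\|\eta\psi-\one_{I^{2\delta}}(H)\eta\psi\|\leq C\hbar^{\frac13}\,.
\end{equation}

\subsubsection*{Conclusion}
By \eqref{eq.iso}, we can write $\one_{I^{2\delta}}(H)\eta\psi=Wf$ with $f\in F$ and $\|f\|\leq\|\eta\psi\|\leq\sqrt2$. By \eqref{eq.edge} and \eqref{eq.UW}, the function $\eta\psi-Uf$ is $\OO(\hbar^{1/3})$ in $\KK$. It is supported in the collar, so it is also $\OO(\hbar^{1/3})$ in $L^2(\Omega)$. With \eqref{eq.bulk}, we get $\|\psi-Uf\|_\Omega\leq C\hbar^{1/3}$. Therefore
\[
1-C\hbar^{\frac13}\leq|\langle Uf,\psi\rangle_\Omega|\leq\sqrt2\,\|U^*\psi\|\,.
\]
This proves \eqref{eq.lowerU*} and Proposition \ref{prop.lower}.\qed

\subsection{Proof of Theorem \ref{thm.main}}
Let $J\subset I^\delta$ be an interval. We apply Lemma \ref{lem.DK}\,(ii) with $M=\max_{x\in I^\delta}|x|$ to the two triples
\[
(A,B,X)=(P,\MM_h,U)\qquad\text{and}\qquad(A,B,X)=(\MM_h,P,U^*)\,.
\]
For the first, \eqref{eq.weak} holds with $\varepsilon=C\hbar^2$ by Proposition \ref{prop.intertwine}. It holds for the second with the same $\varepsilon$, since
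\[
\langle\MM_hg,U^*\psi\rangle-\langle g,U^*P\psi\rangle=\langle(U\MM_h-PU)g,\psi\rangle_\Omega\,.
\]
Proposition \ref{prop.lower} provides the lower bounds on $X$. We obtain, with $d=C\hbar^2=Ch$ and $C$ independent of $J$,
\[
\rank\one_J(\MM_h)\leq\rank\one_{J^d}(P)\,,\qquad\rank\one_J(P)\leq\rank\one_{J^d}(\MM_h)\,.
\]
Since $P$ has compact resolvent, its spectral projections on bounded intervals have finite rank. The first inequality with $J=I^\delta$ shows that $\one_{I^\delta}(\MM_h)$ has finite rank too. Multiplying the operators and the intervals by $h$ gives the theorem.\qed

\appendix
\section{Uniform estimates for the de Gennes operator}\label{sec.app}

The following estimates are classical for fixed $\gamma$; see for instance \cite[Section 3.2]{FH10} and \cite{K06}. We give proofs that are uniform in $\gamma\in[-\gamma_0,+\infty]$. They start from the inequality $|v(0)|^2\leq2\|v\|\|\partial_\tau v\|$, which implies
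\begin{equation}\label{eq.coercive}
\mathfrak{h}_\sigma(v)\geq\tfrac12\|\partial_\tau v\|^2+\|(\tau-\sigma)v\|^2-2\gamma_0^2\|v\|^2\,.
\end{equation}
The first lemma serves only to show that Assumption \ref{ass} can be satisfied.

\begin{lemma}\label{lem.compact}
Let $J$ be a closed interval disjoint from $\Lambda$. The pairs $(k,\sigma)$ such that $\mu_k(\sigma)\in J$ lie in a bounded set depending only on $J$ and $\gamma_0$.
\end{lemma}

\begin{proof}
Let $u=u_k(\sigma)$. Since $J$ is bounded from above, \eqref{eq.coercive} gives $\|\partial_\tau u\|+\|(\tau-\sigma)u\|\leq C$. If $\sigma<0$, this implies $|\sigma|\leq C$.

If $\sigma\geq1$, let $\rho=\rho_0(\tau/\sigma)$, where $\rho_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,+\infty)$. Then $\|(1-\rho)u\|\leq C/\sigma$ and
\[
\big\|\big(-\partial_\tau^2+(\tau-\sigma)^2-\mu_k(\sigma)\big)(\rho u)\big\|=\|2\rho'\partial_\tau u+\rho''u\|\leq C/\sigma\,.
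\]
The harmonic oscillator on $\R$ has spectrum $\Lambda$, so $\dist(J,\Lambda)(1-C/\sigma)\leq C/\sigma$. This bounds $\sigma$.

Finally, for bounded $\sigma$, \eqref{eq.coercive} gives $\mathfrak{h}_\sigma(v)\geq\frac12(\|\partial_\tau v\|^2+\|\tau v\|^2)-C\|v\|^2$. By the min-max principle, $\mu_k(\sigma)\geq\frac12(4k-3)-C$, which bounds $k$.
\end{proof}

For $\ell\in\N$, we let $\|v\|_\ell=\|\langle\tau\rangle^\ell v\|+\|\langle\tau\rangle^\ell\partial_\tau v\|$.

\begin{lemma}\label{lem.weighted}
Let $S>0$ and $\ell\in\N$. Uniformly for $|\sigma|\leq S$, $k\leq N$ and $\gamma\in[-\gamma_0,+\infty]$, we have
\begin{equation}\label{eq.weighted}
\|v\|_\ell\leq C_{S,\ell}\big(\|\langle\tau\rangle^\ell(H[\sigma]-\mu_k(\sigma))v\|+|\langle v,u_k(\sigma)\rangle|\big)\,,\qquad v\in\Dom H[\sigma]\,.
\end{equation}
For each $n\geq0$, the quantities $\|\partial_\sigma^nu_k\|_\ell$, $|\partial_\sigma^n\mu_k|$ and $|\partial_\sigma^nC_k|$ are bounded with the same uniformity.
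\end{lemma}

\begin{proof}
In this proof, the constants may also depend on $S$ and $\ell$. The eigenvalue $\mu_k$ is uniformly bounded, since it lies between $-2\gamma_0^2$ and the $k$-th Dirichlet eigenvalue.

We first bound the spectral gap from below. Suppose that $i\neq k$ and $|\mu_i-\mu_k|\leq1$. As $u_i$ and $u_k$ satisfy the same boundary condition, some normalized linear combination $w$ of them has $w(0)=\partial_\tau w(0)=0$. By \eqref{eq.coercive}, $\|\tau w\|\leq C$, so $\|w\|_{L^2(0,\tau_1)}\geq\frac12$ for a uniform $\tau_1$. Gronwall's lemma for the Cauchy problem on $[0,\tau_1]$ gives
\[
\tfrac12\leq\|w\|_{L^2(0,\tau_1)}\leq C\|(H[\sigma]-\mu_k)w\|\leq C|\mu_i-\mu_k|\,.
\]
Setting $f=(H[\sigma]-\mu_k)v$, we deduce from the spectral theorem that
\begin{equation}\label{eq.gap}
\|v\|\leq C\|f\|+|\langle v,u_k\rangle|\,.
\end{equation}

Next, let $\rho=\langle\min(\tau,\tau_2)\rangle^\ell$ with $\tau_2>0$. This weight is bounded and satisfies $|\rho'|\leq\ell\rho$. Testing the equation for $v$ against $\rho^2v$, we get
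\[
\mathfrak{h}_\sigma(\rho v)=\mu_k\|\rho v\|^2+\mathrm{Re}\,\langle\rho f,\rho v\rangle+\|\rho'v\|^2\,.
\]
With \eqref{eq.coercive}, this yields $\|\rho\,\partial_\tau v\|+\|\tau\rho v\|\leq C(\|\rho v\|+\|\rho f\|)$, with $C$ independent of $\tau_2$. For every $\lambda>0$, we have $\|\rho v\|\leq\lambda^{-1}\|\tau\rho v\|+\langle\lambda\rangle^\ell\|v\|$. Choosing $\lambda=2C$, we obtain
\[
\|\rho\,\partial_\tau v\|+\|\rho v\|\leq C'(\|v\|+\|\rho f\|)\,.
\]
We let $\tau_2\to+\infty$ and use \eqref{eq.gap} to get \eqref{eq.weighted}.

The choice $v=u_k$ bounds $\|u_k\|_\ell$ for every $\ell$. Differentiating the eigenvalue equation and the normalization gives
\begin{gather*}
(H[\sigma]-\mu_k)\partial_\sigma u_k=\big(2(\tau-\sigma)+\partial_\sigma\mu_k\big)u_k\,,\\
\partial_\sigma\mu_k=2\langle(\sigma-\tau)u_k,u_k\rangle\,,\qquad\langle\partial_\sigma u_k,u_k\rangle=0\,.
\end{gather*}
So $\partial_\sigma\mu_k$ is bounded, and \eqref{eq.weighted} bounds $\|\partial_\sigma u_k\|_\ell$ for every $\ell$. The higher derivatives are bounded by induction, by differentiating these three identities and applying \eqref{eq.weighted} again. The bounds on $C_k$ then follow from \eqref{eq.Ck} and the Leibniz rule.
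\end{proof}

\end{document}
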